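# Liquid-vapor coexistence in a lattice model of alkali fluids with interacting valence electrons

Claude

*Autonomous unpublished manuscript*

## Abstract

A lattice gas of monovalent atoms is studied in which cohesion comes from electron hopping $t$ between occupied sites of a bcc lattice. The electronic free energy is kept exactly, and the electrons may have any sufficiently weak short-range interaction, such as a Hubbard term. We prove that there is a first-order liquid-vapor transition at every low temperature. The allowed interaction strength does not depend on the temperature. In the limit of low temperature and weak interaction, the vapor is monatomic and its density has activation energy $(4/\pi)^3t$. The vacancy fraction of the coexisting liquid is at least the cube root of the vapor density, so the coexistence curve is strongly asymmetric in the direction observed for the alkalis.

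## Introduction

Expanded alkali fluids have a very asymmetric coexistence curve, and their condensation involves the delocalization of the valence electrons. Chacón, Hernandez, and Tarazona [1] reproduced both features by simulating a body-centered cubic (bcc) lattice gas in which the energy of an ion is a nonlinear function of its coordination. They noted that this recipe is a strong simplification which omits thermal electronic effects, and they suggested bringing electron correlation into the theory.

Later studies fitted the recipe to tight-binding free energies [2], added an approximate treatment of the Hubbard repulsion [3], and simulated continuum fluids with tight-binding [4] or dynamical mean-field [5] electrons. That work is numerical.

The closest rigorous results concern independent electrons. The model is then a Falicov-Kimball model with infinite repulsion, the vacancies acting as the heavy particles. Freericks, Lieb, and Ueltschi [6] proved on cubic lattices that the energy of a configuration exceeds the bulk value by a multiple of its surface (see also [7]). They expected a first-order transition at positive temperature but left it open.

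Electron interactions add a further obstacle. However weak, they contribute a volume term, which can outweigh the surface term for a large droplet. The liquid is a perturbed gapless Fermi sea whose low-temperature state is unknown. Quantum Pirogov-Sinai theory [8], which perturbs classical ground states, does not cover it.

Here we prove coexistence for interacting electrons without determining the state of the liquid. The liquid part of a two-phase state is grafted smoothly into the best homogeneous liquid, and the vapor part into the best homogeneous vapor. The variational principle then bounds the probability of the interface. The tools are localization in Fock space [9] and strong subadditivity of entropy [10], in the form of Shearer's inequality. That inequality has been used in a different way in classical contour arguments [11].

Section I defines the model and states the result. Section II treats the energies of surfaces, clusters, and vacancies. Section III shows that interfaces are rare, and Sec. IV derives the properties of the two phases.

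## I. Model

### A. Ions and electrons

We set $t=k_B=1$ and $\beta=1/T$. The bcc sites are the integer points whose three coordinates have equal parity, and neighbors differ by $(\pm1,\pm1,\pm1)$. The hopping matrix $h$ is minus the adjacency matrix, with band $-8\cos k_1\cos k_2\cos k_3$.

Except in Sec. II B, cubes and distances refer to primitive coordinates and the maximum norm. The lattice is then $\mathbb Z^3$, with bonds along the three axes and along $(1,1,1)$. We use tori with $M$ sites and side $m!$, $m\to\infty$.

For a set $\Lambda$ of occupied sites, the electronic Hamiltonian is

$$H_\Lambda=-\sum_{\langle xy\rangle\subset\Lambda}\sum_{s=\uparrow,\downarrow}(c^\dagger_{xs}c_{ys}+{\rm h.c.})+\sum_{x\in\Lambda}W_x .$$

The $W_x$ are translates of one self-adjoint operator. It conserves electron number, involves only ions and electrons within a fixed distance $r$ of $x$, and obeys $\|W_x\|\le u$. The main example is the Hubbard term $W_x=\frac U2(n_{x\uparrow}+n_{x\downarrow}-1)^2$. In that case particle-hole symmetry makes every atom neutral on average, in every configuration. The case $u=0$ is the model of [2].

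A configuration has weight

$$z(\Lambda)=e^{\beta\mu|\Lambda|}\,{\rm Tr}\,e^{-\beta H_\Lambda},$$

with the trace over Fock space. The pressure $p_M=(T/M)\ln\sum_\Lambda z(\Lambda)\ge0$ converges to a convex function $p(\mu)$, whose slope is the fractional occupation. Below, $c$ and $C$ denote positive constants that depend at most on $r$.

### B. Statement of the result

The cohesive energy and the vacancy formation energy of the half-filled band are

$$E_c=\langle0|\,|h|\,|0\rangle=(4/\pi)^3=2.0641\ldots,\qquad 
E_h=-\frac2\pi\int_0^\infty\ln g(\nu)\,d\nu-E_c ,$$

where $g(\nu)=\langle0|\nu^2(\nu^2+h^2)^{-1}|0\rangle$. We shall show that $0.662<E_h<0.674$.

**Theorem.** *For each $r$ and each $0<\eta\le0.01$ there is $\epsilon_0>0$ with the following property. Whenever $u\le\epsilon_0$ and $0<T\le\epsilon_0$, there is a $\mu^*$ with $|\mu^*+E_c|\le\eta$ at which the left and right derivatives $\rho_v,\rho_l$ of $p$ satisfy*

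$$e^{-\beta(E_c+\eta)}\le\rho_v\le e^{-\beta(E_c-\eta)},\tag{1}$$

$$e^{-\beta(E_h+\eta)}\le1-\rho_l\le\eta .\tag{2}$$

The transition is therefore of first order. Since $E_h+\eta<(E_c-\eta)/3$, it also follows that

$$1-\rho_l\ge\rho_v^{1/3}.$$

Thus the diameter $(\rho_l+\rho_v)/2$ lies below $1/2$, whereas a lattice gas with pair attractions has $1-\rho_l=\rho_v$.

## II. Configurational energies

On a torus, $E_c$ is to be read as $M^{-1}{\rm Tr}|h|$. The difference vanishes as $M\to\infty$ and does not affect the estimates.

### A. Surfaces

Fix $\Lambda$ and any state of its electrons. Let $k_{xy}$ be the mean hopping energy of a bond. It obeys $|k_{xy}|\le2$ and vanishes unless both ends are occupied. For a function $0\le\chi\le1$, define

$$K_\Lambda[\chi]=\sum_{\langle xy\rangle}\chi_x\chi_yk_{xy}+E_c\sum_{x\in\Lambda}\chi_x^2 .$$

Call a bond *broken* if exactly one end is occupied. Let $b(Z)$ count the broken bonds whose occupied end is in $Z$. The following is a weighted version of the bound of [6].

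**Lemma 1.** *There is an absolute constant $\alpha>0$ such that $K_\Lambda[\chi]\ge\alpha\,b(\{\chi=1\})$ on all large tori.*

*Proof.* Let $P$ project onto $\Lambda$, and let $\gamma_\uparrow,\gamma_\downarrow$ be the one-electron density matrices. Then $G=P-\gamma_\uparrow-\gamma_\downarrow$ obeys $G^2\le P$. Put $\Theta={\rm sgn}\,h$ and $\Phi=\Theta\chi P-\chi G$. Expanding the square gives

$$\tfrac12{\rm Tr}\,\Phi^\dagger|h|\Phi\le E_c\sum_{x\in\Lambda}\chi_x^2-{\rm Tr}(\chi h\chi G)=K_\Lambda[\chi].$$

Suppose $x\in\Lambda$ has $\chi_x=1$ and a vacant neighbor $y$. The column $v=\Phi|x\rangle$ has $\|v\|\le2$. By cubic symmetry and $h\Theta=|h|$,

$$|v(y)|=|\Theta_{yx}|=E_c/8>1/4 .$$

Let $\Pi$ be the spectral projection onto $|h|\le\lambda_0$. The band vanishes only on a set of measure zero, so we can fix $\lambda_0>0$ with $\|\Pi|y\rangle\|\le1/16$ on all large tori. Then $|(\Pi v)(y)|\le1/8$, so $\|(1-\Pi)v\|\ge1/8$ and $\langle v,|h|v\rangle\ge\lambda_0/64$.

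Each $x$ has at most eight broken bonds. Summing over columns proves the lemma with $\alpha=\lambda_0/1024$. ∎

### B. Clusters

The hopping ground-state energy of a finite set $X$ is $-{\rm Tr}|h_X|$, where $h_X$ is the restriction of $h$. Its excess over the bulk is

$$\Delta(X)=E_c|X|-{\rm Tr}|h_X| .$$

An atom has excess $\Delta_1=E_c$, and a dimer has $\Delta_2=2E_c-2=2.128\ldots$

**Lemma 2.** *Every connected finite $X$ with $|X|\ge2$ has $\Delta(X)\ge\Delta_2$.*

*Proof.* Put $a=4/\pi$. For each $N\ge1$ we construct real vectors $p_0,\dots,p_N$ with two properties:

- If $i-j$ is odd, then $p_i\cdot p_j$ is $1$ for $|i-j|=1$ and $0$ otherwise.
- All $|p_i|^2\le a$, and $|p_0|^2,|p_N|^2\le1$.

Let $f_m=\binom{1/2}{m}$, with $f_m=0$ for $m<0$. By Parseval's identity, $\sum f_m^2$ is the mean of $|1+e^{i\theta}|$, which is $a$. For $m\ge0$ set

$$p_{2k}(m)=f_{k-m},\qquad p_{2k+1}(m)=f_{m-k}.$$

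Then $p_{2k}\cdot p_{2l+1}=\binom1{k-l}$. All requirements hold except the bound on $|p_N|$.

If $N=2n+1$, discard the coordinates $m>n$. This leaves the even vectors unchanged and makes $|p_N|=1$.

If $N$ is even, the scalar products of the odd vectors depend only on $|i-j|$. Hence $p_i\mapsto p_{N-i}$ is an isometry of their span. Replace $p_0$ by its projection onto that span, and $p_N$ by the image of this projection.

Now apply the construction to the range of each Cartesian coordinate of $X$. Let $q_x$ be the tensor product of the three vectors assigned to $x$. For sites on opposite sublattices all three coordinate differences are odd, so $q_x\cdot q_y=-h_{xy}$. The off-diagonal block of $-h_X$ is therefore $Q_1^TQ_2$, where $Q_1,Q_2$ have the $q_x$ as columns. The Schwarz inequality for the trace norm gives

$${\rm Tr}|h_X|=2\|Q_1^TQ_2\|_1\le\sum_{x\in X}|q_x|^2 .$$

If $x$ lies on $j_x\le3$ faces of the bounding box of $X$, convexity gives

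$$|q_x|^2\le a^{3-j_x}\le a^3-\tfrac13j_x(a^3-1).$$

All six faces are touched, so $\sum j_x\ge6$. Since $a^3=E_c$, the lemma follows. ∎

### C. Vacancies

Let $F_e(\Lambda)=-T\ln{\rm Tr}\,e^{-\beta H_\Lambda}$.

**Lemma 3.** *Consider any sequence in which $u,T\to0$ and $\Lambda$ contains ever larger cubes centered at $0$. The one-electron density matrix of each spin converges entrywise to the Fermi projection $1(h<0)$, and*

$$F_e(\Lambda\setminus\{0\})-F_e(\Lambda)\to E_c+E_h .$$

*Proof.* Multiply the hoppings at the origin by $\lambda\in(0,1]$. On the infinite lattice this gives $h_\lambda=DhD$, with $D$ diagonal and invertible. Hence $h_\lambda$, like $h$, has no kernel.

In any Gibbs state, the inequality $x\ge1-e^{-x}$ applied in the energy basis gives the standard stability bound

$$\beta\langle O^\dagger[H,O]\rangle\ge\langle O^\dagger O\rangle-\langle OO^\dagger\rangle\ge-\|O\|^2 .$$

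Let $O$ destroy or create an electron in a finitely supported orbital. Its commutator with the interaction tends to zero with $u$. Every entrywise limit $0\le\gamma\le1$ therefore satisfies

$$h_\lambda\gamma\le0,\qquad(1-\gamma)h_\lambda\ge0 .$$

In particular $h_\lambda\gamma$ is self-adjoint, so $\gamma$ commutes with $h_\lambda$. The two inequalities then force $\gamma=1(h_\lambda<0)$. The case $\lambda=1$ is the first claim.

It follows that

$$\frac{dF_e}{d\lambda}\to-{\rm Tr}\Big(\frac{dh_\lambda}{d\lambda}\,{\rm sgn}\,h_\lambda\Big)=-\frac2\lambda\langle0|\,|h_\lambda|\,|0\rangle ,$$

and these derivatives are uniformly bounded. At $\lambda=0$ the free energy is $F_e(\Lambda\setminus\{0\})+O(u+T)$.

The self-energy of the origin scales as $\lambda^2$. Thus $\langle0|\nu^2(\nu^2+h_\lambda^2)^{-1}|0\rangle=(1+\lambda^2s)^{-1}$, where $s=1/g(\nu)-1$. Coulson's representation $|x|=\frac2\pi\int_0^\infty x^2(\nu^2+x^2)^{-1}d\nu$ then gives the limiting difference

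$$\int_0^1\frac{2\,d\lambda}{\lambda}\,\frac2\pi\int_0^\infty\frac{\lambda^2s}{1+\lambda^2s}\,d\nu=-\frac2\pi\int_0^\infty\ln g\,d\nu=E_c+E_h .\qquad∎$$

To evaluate $E_h$ we use the known bcc Green function [12],

$$g(\nu)={}_3F_2\big(\tfrac12,\tfrac12,\tfrac12;1,1;-64/\nu^2\big)={\rm AGM}(1,\kappa)^{-2},\qquad\nu=\frac4{\kappa\sqrt{\kappa^2-1}} .$$

The arithmetic-geometric mean lies between its second iterates, $[\sqrt\kappa(1+\kappa)/2]^{1/2}$ and $(1+\sqrt\kappa)^2/4$. Insert these, integrate by parts, and put $\kappa=\sec\theta$:

$$4-\frac4\pi\le E_c+E_h\le\frac{16}\pi\int_0^{\pi/2}\frac{\cos\theta\,d\theta}{1+\sqrt{\cos\theta}} .$$

The last integral equals

$$\frac{3\sqrt\pi}4\left[\frac{\Gamma(3/4)}{\Gamma(5/4)}+\frac{\Gamma(5/4)}{\Gamma(7/4)}\right]-1-\frac\pi2=0.5374\ldots$$

Hence $0.662<E_h<0.674$.

## III. Equilibrium structure

### A. Coarse graining

Lemma 1, together with the weights of the empty and full lattices, gives

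$$p(\mu)=\max(0,\mu+E_c)+O(u+T).$$

Choose $\mu^*$ so that $\rho_v\le1/2\le\rho_l$. Convexity, applied between $\mu^*$ and $-E_c$, gives $|\mu^*+E_c|\le C(u+T)$. We work at $\mu^*$ unless stated otherwise.

Define $w_x=W_x-\mu^*-E_c$ on occupied sites and $w_x=0$ on vacant ones. Take $\epsilon=C(u+T)$ with $C$ large enough that $T\le\epsilon$ and $\|w_x\|\le\epsilon$.

Call a set of configurations *negligible* if its probability is exponentially small in $M$ when all other parameters are fixed. By the equivalence of ensembles for finite-range interactions [13], the event $|\Lambda|=M/2$ has probability $e^{-o(M)}$. It is therefore not covered by finitely many negligible sets.

Let $b$ be the total number of broken bonds. Lemma 1 gives $z(\Lambda)\le4^Me^{-\beta\alpha b+\beta\epsilon M}$. Since $\beta\epsilon\ge1$ and the empty lattice has weight one, outside a negligible set we have

$$b\le C\epsilon M.\tag{3}$$

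Divide the torus into blocks of side $L\ge r$, and put

$$\delta=L^{-2},\qquad J=\lceil(\ln L)^2\rceil .$$

We choose $L$ large depending on $\eta$ and $r$, and afterwards take $\epsilon\le\delta$ sufficiently small.

Let $\bar\Lambda$ be the union of the blocks that are more than half occupied. The sites of the symmetric difference $\Lambda\triangle\bar\Lambda$ are called *minority* sites. For a union of blocks $A$, let $\partial A$ be the set of block faces separating it from its complement. We need three facts.

(i) A block $Q$ has at most $CL\,b(Q)$ minority sites.

(ii) At most $C\,b(Q)$ of them lie on its surface.

(iii) If $Q,Q'$ share a face of $\partial\bar\Lambda$, then $b(Q\cup Q')\ge cL^2$.

Facts (i) and (iii) follow from the discrete Poincaré inequality in $Q$ and in $Q\cup Q'$. For (ii), follow the line across the block from a minority site on a face. It either contains a broken bond or consists of $L$ minority sites, and (i) bounds the number of lines of the second kind.

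### B. Free energy of an interface

Let $A$ be a union of blocks and $B$ its complement. Let $D_j$ consist of the blocks within $j$ block steps of a block that has a face in $\partial A$. We say that $\Lambda$ is *adapted* to $A$ if:

- $\bar\Lambda$ and $A$ agree on $D_{J+1}$;
- $|\Lambda\triangle A|\le\delta M/4$;
- $A\setminus D_{J+1}$ and $B\setminus D_{J+1}$ each have at least $M/4$ sites.

**Lemma 4.** *For large $L$ and $\epsilon\le\delta$, the probability that $\Lambda$ is adapted to $A$ is at most $Je^{-8\beta|\partial A|}$.*

*Proof.* **Step 1: reference states.** A state $\omega$ is a distribution of ions together with a number-conserving electronic density matrix for each $\Lambda$. There are five states per site. Writing $K_\omega$ for the average of $K_\Lambda$, the grand potential is

$$F(\omega)=K_\omega[1]+\sum_x\omega(w_x)-TS(\omega)\ge-p_MM .$$

Let $\sigma_A$ minimize $F$ among translation-invariant states with vacancy density at most $\delta$. Let $\sigma_B$ do the same among those with atom density at most $\delta$. Comparison with the Fermi sea on the full lattice, or with the empty lattice, shows that each satisfies

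$$0\le K_\sigma[1]\le C\epsilon M.\tag{4}$$

For any set of sites $O$, the restricted state obeys

$$S(\sigma|_O)\ge|O|\,S(\sigma)/M.\tag{5}$$

To see this, order the sites and expand $S(\sigma|_O)$ in conditional entropies. By strong subadditivity, which holds for even fermionic states [10], conditioning on all earlier sites cannot increase any term. Averaging over the translates of $O$ gives (5).

**Step 2: a shell with few broken bonds.** For adapted $\Lambda$, fact (iii) gives $b(D_1)\ge cL^2|\partial A|$. On the other hand,

$$b(D_{J+1})\le8|D_{J+1}|\le CJ^3L^3|\partial A| .$$

Let $\kappa_0>0$ be a constant, independent of $L$, to be fixed in Step 5. For large $L$, $(1+\kappa_0)^J$ exceeds the ratio of these two bounds. Hence some $1\le j\le J$ satisfies

$$b(\Sigma)\le\kappa_0\,b(D_j),\qquad\Sigma=D_{j+1}\setminus D_j.\tag{6}$$

Fix $j$, and let $\omega$ be the Gibbs state conditioned on adaptedness and (6). The probability of this event is $e^{-\beta[F(\omega)+p_MM]}$. It suffices to prove that $F(\omega)\ge-p_MM+8|\partial A|$. In inequalities between averages, $b(\cdot)$ will denote its mean in $\omega$.

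**Step 3: dividing the free energy.** For $Z=A,B$, put $Z^\circ=Z\setminus D_{j+1}$. Define

$$\theta_x=\tfrac\pi2\min\{1,{\rm dist}(x,D_j)/L\},\qquad\chi_0=\cos\theta,\qquad\chi_Z=1_Z\sin\theta .$$

Bonds from $A$ to $B$ lie inside $D_1$. The three cutoffs therefore vary only on bonds touching $\Sigma$, and there by at most $C/L$. Their squares sum to one, so

$$1-\sum_i\chi_i(x)\chi_i(y)=\tfrac12\sum_i[\chi_i(x)-\chi_i(y)]^2 .$$

Apply Lemma 1 to $\chi_0$, and subadditivity to the entropy. This yields

$$F(\omega)\ge F_A+F_B+\alpha\,b(D_j)-C\delta|D_{j+1}|,\tag{7}$$

where

$$F_Z=K_\omega[\chi_Z]+\sum_{x\in Z^\circ}\omega(w_x)-TS(\omega|_{Z^\circ}).$$

**Step 4: grafting.** Take independent copies of $\omega$ and $\sigma=\sigma_Z$, with electron operators $c$ and $c^\sigma$. Given the two ionic configurations, define new electrons by

$$c'_{xs}=\phi_xc_{xs}+\psi_xc^\sigma_{xs},\qquad\psi=\sqrt{1-\phi^2}.$$

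These obey the canonical anticommutation relations. The cutoff $\phi$ and the new ions are chosen as follows.

- For $Z=B$, take $\phi=1_{B^\circ}$. Use the ions of $\omega$ on $B^\circ$ and those of $\sigma$ elsewhere.
- For $Z=A$, take $\phi=\chi_A$, except that $\phi=0$ on $\Sigma\setminus\Lambda$. Use the ions of $\omega$ on $A^\circ$, fill every site of $\Sigma\cap A$, and use the ions of $\sigma$ elsewhere.

In both cases vacant sites carry no electrons. Averaging over the two configurations thus defines a state $\sigma'$.

The cross terms between $c$ and $c^\sigma$ have zero mean, so

$$K_{\sigma'}[1]\le\big\langle K_\Lambda[\phi]+K_\sigma[\psi]\big\rangle_\omega+E_c\delta|\Sigma| .$$

The last term pays for the vacancies of $\sigma_A$ that were filled.

For $Z=A$ we have $K_\Lambda[\phi]=K_\Lambda[\chi_A]$, because the two cutoffs agree on $\Lambda$. For $Z=B$, split $\chi_B=\phi+\chi_B1_\Sigma$. The second part has $K_\Lambda\ge0$ by Lemma 1. Each nonzero cross term involves a minority site on the surface of a shell block. By (ii), in both cases,

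$$K_\Lambda[\phi]\le K_\Lambda[\chi_Z]+Cb(\Sigma).$$

Translation invariance of $\sigma$ gives the identity

$$K_\sigma[\psi]=\frac{K_\sigma[1]}M\sum_x\psi_x^2-\frac12\sum_{\langle xy\rangle}(\psi_x-\psi_y)^2k^\sigma_{xy},$$

where $k^\sigma_{xy}$ is the mean bond energy in $\sigma$. By (4), the first term is $(1-|Z^\circ|/M)K_\sigma[1]+O(\epsilon|\Sigma|)$.

For $Z=B$ the second term is $O(\delta|\Sigma|)$, since $|k^\sigma_{xy}|\le2\delta$. For $Z=A$ the slow variation of $\psi$ contributes $O(L^{-2}|\Sigma|)$. Its jumps occur only on bonds with exactly one end at a vacant shell site. Such a bond is either a broken bond inside a shell block or starts from a minority site on a block surface. By (ii), the jumps contribute $O(b(\Sigma))$.

Let $O$ be the complement of $Z^\circ\cup\Sigma$. Outside $\Sigma$, the state $\sigma'$ is the product of $\omega|_{Z^\circ}$ and $\sigma|_O$. Hence all but $C|\Sigma|$ of the $w_x$ keep their means from $\omega$ or $\sigma$. The triangle inequality for entropy gives

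$$S(\sigma')\ge S(\omega|_{Z^\circ})+S(\sigma|_O)-|\Sigma|\ln5 .$$

Collecting these estimates, with (5) and $T\le\epsilon\le\delta$, we obtain

$$F(\sigma')\le F_Z+(1-|Z^\circ|/M)F(\sigma)+Cb(\Sigma)+C\delta|\Sigma| .$$

Adaptedness gives $|\Lambda\triangle A|\le\delta|Z^\circ|$. The translation average of $\sigma'$ therefore satisfies the density constraint that defines $\sigma$. Since $F$ is convex, $F(\sigma')\ge F(\sigma)$. Using also $F(\sigma)\ge-p_MM$, we conclude that

$$F_Z\ge-p_M|Z^\circ|-Cb(\Sigma)-C\delta|\Sigma|.\tag{8}$$

This bound contains no error proportional to the volume of either phase.

**Step 5: the balance.** Insert (8) into (7) and use $p_M\ge0$. Choose $\kappa_0$ so that, by (6), the terms in $b(\Sigma)$ consume at most half of $\alpha b(D_j)$. Then

$$F(\omega)+p_MM\ge(cL^2-CJ^3L)|\partial A|\ge8|\partial A|$$

for large $L$. Summing over the $J$ choices of $j$ proves the lemma. ∎

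### C. Contours

Put $\ell=4JL$. Link two faces of $\partial\bar\Lambda$ if their centers are within distance $\ell$. The linked components are the *contours*.

The diameter of a contour $\Gamma$ is that of its set of face centers, and its *order* is $1+\lfloor{\rm diam}\,\Gamma/\ell\rfloor$. A contour of order $k$ has $|\Gamma|\ge k$ faces. Faces sharing an edge are linked, so a contour is a closed surface. For fixed $k$ and a large torus it bounds a small union of blocks ${\rm Int}\,\Gamma$. Counting along parallel lines gives

$$|{\rm Int}\,\Gamma|\le(k+1)\ell L^2|\Gamma| .$$

Let $A_n$ be obtained from $\bar\Lambda$ by taking the symmetric difference with the interior of each contour of order less than $n$. Then $A_1=\bar\Lambda$, and $\partial A_n$ consists of the contours of order at least $n$.

The sets $A_n$ and $\bar\Lambda$ agree on $D_{J+1}(A_n)$. Indeed, the closed balls of radius $\ell/2$ about the face centers of a retained contour form a connected set that meets no other contour. If this set met the interior of a removed contour, it would lie inside it. The retained contour would then have the smaller diameter, which is impossible. These balls cover $D_{J+1}(A_n)$.

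**Lemma 5.** *Let $\zeta=e^{-3\beta}$ and let $\epsilon$ be small, independently of $n$. For each fixed $n$, apart from a negligible set, every $\Lambda$ with $|\Lambda|=M/2$ is adapted to $A_n$ and satisfies*

$$|\partial A_k|\le\zeta^kM\quad(k\le n),\qquad|A_n\triangle\bar\Lambda|\le C\ell L^2\zeta M .$$

*Proof.* Proceed by induction, assuming (3) and the first bound for $k<n$. Summing the volumes of the removed interiors gives the second bound. From (3), (i), and (iii),

$$|\Lambda\triangle\bar\Lambda|\le CL\epsilon M,\qquad|D_{J+1}(A_n)|\le CJ^3L\epsilon M .$$

Thus $\Lambda$ is adapted to $A_n$ when $\epsilon$ is small.

At most $(CJ^3)^q$ contours with $q$ faces contain a given face, and $\partial A$ determines $A$ up to complementation. Split the factor in Lemma 4 into two equal parts. The probability of our assumptions together with $|\partial A_n|>\zeta^nM$ is then at most

$$2Je^{-4\beta\zeta^nM}\exp\Big[M\sum_{q\ge n}(CJ^3e^{-4\beta})^q\Big]\le2Je^{-(4\beta-1)\zeta^nM},$$

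provided $CJ^3e^{-\beta}\le1/2$. This is negligible. ∎

## IV. Results

### A. Structural features

For $i=1,2$, let $Y_i$ be the union of those connected clusters of $\Lambda\setminus\bar\Lambda$ that have at least $i$ atoms. Such a cluster $X$ fills at most half of each block. Fact (i) and Lemma 1, applied to $X$ alone, give $\Delta(X)\ge c|X|/L$.

We also have $\Delta(X)\ge\Delta_i$. This follows from Lemma 2 when $X$ is small compared with the torus, and from the preceding bound otherwise. With $\eta'=\eta/10$, the two bounds combine into

$$\Delta(X)\ge(1-\eta')\Delta_i+c\eta'|X|/L .$$

Suppose $|\partial\bar\Lambda|\le\zeta M$. Then at most $CL^2\zeta M$ bonds join $Y_i$ to the other atoms. Remove their hopping, and restore the interaction terms to their form without $Y_i$. This gives

$$z(\Lambda)\le z(\Lambda\setminus Y_i)\,e^{C\beta L^2\zeta M}\prod_{X\subset Y_i}4^{|X|}e^{-\beta\Delta(X)+C\beta\epsilon|X|}.$$

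At most $22^q$ connected sets of size $q$ contain a given site. For small $\epsilon$, the sum over the possible clusters through that site therefore obeys

$$\sum_Xe^{|X|}4^{|X|}e^{-\beta\Delta(X)+C\beta\epsilon|X|}\le y_i,\qquad y_i=e^{-\beta(1-\eta')\Delta_i}.$$

Also $C\beta L^2\zeta\le y_i$, because $\Delta_i<3$. Summing freely over $\Lambda\setminus Y_i$ and over the clusters, we find that the mean of $e^{|Y_i|}1(|\partial\bar\Lambda|\le\zeta M)$ is at most $e^{2y_iM}$.

By Markov's inequality and Lemma 5, apart from a negligible set, the configurations with $|\Lambda|=M/2$ obey

$$|Y_i|\le3y_iM,\qquad|\Lambda\setminus A_n|\le4y_1M,\qquad|A_n\setminus\Lambda|\le\delta M/4.\tag{9}$$

### B. Coexistence

We first prove the upper bounds in (1) and (2). Fix $\xi>0$ and divide the torus into cubes of side $d\ge L$. Call a cube *exceptional* if its density is outside $[\rho_v-\xi,\rho_l+\xi]$.

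Removing all couplings between cubes makes them independent, and changes probabilities by a factor of at most $e^{C\beta M/d}$. The pressure of one cube tends to $p$ as $d\to\infty$. By Chernoff's bound, an uncoupled cube is therefore exceptional with probability at most $e^{-c'd^3}$ for large $d$, where $c'>0$ does not depend on $d$. The probability that more than a fraction $\xi$ of the cubes are exceptional is then at most

$$e^{C\beta M/d}\,2^{M/d^3}e^{-c'\xi M}.$$

Fix $d$ so large that this is negligible.

Next take $n$ so large that $|\partial A_n|\le\zeta^nM$ forces $\partial A_n$ to meet at most a fraction $\xi$ of the cubes. On a large torus there is a configuration with $|\Lambda|=M/2$ outside all the negligible sets listed so far.

In this configuration, all but a fraction $2\xi$ of the cubes are nonexceptional and lie wholly in $A_n$ or wholly outside it. Both regions have at least $M/4$ sites. From (9),

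$$(\rho_v-\xi)(\tfrac14-2\xi)\le4y_1,\qquad(1-\rho_l-\xi)(\tfrac14-2\xi)\le\delta/4 .$$

Letting $\xi\to0$ gives

$$\rho_v\le16y_1\le e^{-\beta(E_c-\eta)},\qquad1-\rho_l\le\delta\le\eta .$$

For the lower bound in (1), take $\mu<\mu^*$. The mean density on the torus is at most $\rho_v+o(1)$. A given site and its eight neighbors are thus all vacant with probability at least $1/2$. Inserting an atom there multiplies the weight by at least $e^{\beta(\mu-Cu)}$. Letting $M\to\infty$ and then $\mu\uparrow\mu^*$ gives

$$\rho_v\ge\tfrac12e^{\beta(\mu^*-Cu)}\ge e^{-\beta(E_c+\eta)} .$$

For the lower bound in (2), Lemma 3 supplies a cube $Q_0$, depending only on $\eta$ and $r$, with the following property. For small $u$ and $T$, removing the central atom from any $\Lambda\supset Q_0$ raises $F_e$ by at most $E_c+E_h+\eta/2$.

Require $L$ to be so large that $\delta|Q_0|\le1/4$. For $\mu>\mu^*$ the mean vacancy density is at most $1-\rho_l+o(1)$, so $Q_0$ is full with probability at least $1/2$. Removing its central atom, and letting $M\to\infty$ and $\mu\downarrow\mu^*$, gives

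$$1-\rho_l\ge\tfrac12e^{-\beta(\mu^*+E_c+E_h+\eta/2)}\ge e^{-\beta(E_h+\eta)} .$$

This completes the proof of the theorem. ∎

### C. Electronic features

Consider the two-phase system with $|\Lambda|=M/2$. The estimates above hold with probability tending to one in this ensemble.

The vapor blocks contain at least $\rho_vM/5$ atoms, by the cube argument of Sec. IV B and Lemma 5. By (9) and the bound on $|\partial\bar\Lambda|$, at most $4y_2M$ of these atoms have an occupied neighbor. Since $(1-\eta')\Delta_2>E_c+\eta$, their fraction is exponentially small in $1/T$. The electrons of the vapor are thus almost all confined to isolated atoms.

In the liquid blocks, (3) and (i) show that, as $u,T\to0$, nearly every site is surrounded by a large fully occupied cube. By Lemma 3, the local one-electron density matrix there approaches that of the delocalized Fermi sea.

## V. Conclusion

The low-temperature coexistence and the asymmetry found numerically in [1] follow from electron delocalization itself, without a coordination recipe. Both survive weak short-range electron interactions at every sufficiently low temperature. The asymmetry has a simple origin: no cluster in the vapor costs less than $2.064\,t$, while a vacancy in the liquid costs about $0.67\,t$.

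The threshold $\epsilon_0$ is small and has not been estimated, so the theorem does not reach the critical region or the interaction strengths of real alkalis. The vapor exponent is determined from both sides, but $E_h$ enters only a lower bound on the vacancy fraction. No claim is made about the dc conductivity, which weak interactions may alter at very low temperature. Strong coupling and the removal of the lattice remain to be treated.
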